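# Two charts for hypertoric varieties: universal covers and Bogomolov's decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagaoka (arXiv:1910.12066) states two main theorems on affine hypertoric varieties: a description of the universal cover and a Bogomolov decomposition. We treat both by short computations in two coordinate charts, without assuming unimodularity. We prove the decomposition theorem at full strength. The covering theorem is false as stated. We prove a corrected version, give a counterexample to the original, and recover the original in every case in which it is true.

## 1. Introduction

### Setting

Let $N$ be a lattice of rank $r\ge1$ with dual $M$. Put $\mathfrak t=N\otimes\mathbb C$, $V=\mathfrak t^*$ and $T=N\otimes\mathbb C^*$. An element $b\in N$ is both a linear form $b(u)$ on $V\supset M$ and a cocharacter $\lambda\mapsto\lambda^b$ of $T$. An element $m\in M$ is a character $t\mapsto t^m$.

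Let $b_1,\dots,b_n\in N$ be nonzero vectors spanning $\mathfrak t$. Define

$$K=\ker\Big((\mathbb C^*)^n\to T,\ \ \lambda\mapsto\prod_i\lambda_i^{b_i}\Big),$$

$$Z=\{(z,w,u)\in\mathbb C^{2n}\times V:\ z_iw_i=b_i(u)\text{ for all }i\}.$$

The torus $(\mathbb C^*)^n$ acts by $(z_i,w_i)\mapsto(\lambda_iz_i,\lambda_i^{-1}w_i)$. Forgetting $u$ identifies $Z$ with the zero fibre of the moment map of $K$. The *affine hypertoric variety* [BD] is

$$Y=Y(N;b_1,\dots,b_n)=\operatorname{Spec}\mathbb C[Z]^K .$$

It carries an action of $T$ and the symplectic form $\omega$ obtained by reducing $\sum dz_i\wedge dw_i$. *Weight* always refers to the conical $\mathbb C^*$-action, for which $z_i,w_i$ have weight 1 and $u,\omega$ have weight 2. All forms are algebraic.

If the $b_i$ generate $N$, there is an exact sequence $0\to M\xrightarrow{B}\mathbb Z^n\xrightarrow{A}\mathbb Z^{n-r}\to0$ with $B=(b_i)_i$, and $Y$ is the variety $Y_A(0)$ of [Nag]. That paper also assumes *unimodularity*: any $r$ independent vectors $b_i$ form a basis of $N$.

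**Signs.** Replacing $b_i$ by $-b_i$ is the coordinate change $(z_i,w_i)\mapsto(w_i,-z_i)$, which preserves all these structures. Given any $m_0\in M$ on which no $b_i$ vanishes, we may therefore assume

$$b_i(m_0)>0\quad\text{for all }i.\tag{1}$$

Parallel vectors $b_i$ then point in the same direction. Let $F_1,\dots,F_s\subset\{1,\dots,n\}$ be the parallel classes, and put

$$c_k=\sum_{i\in F_k}b_i,\qquad N'=\sum_k\mathbb Zc_k\subset N .$$

In the unimodular case $F_k$ consists of $\ell_k$ copies of one vector $b^{(k)}$, and $c_k=\ell_kb^{(k)}$.

**Blocks.** Call a partition of $\{1,\dots,n\}$ a *splitting* if $\mathfrak t$ is the direct sum of the spans of the corresponding sets of vectors $b_i$. Equivalently, $B(V)\subset\mathbb C^n$ is stable under the coordinate projection onto each part. Hence there is a finest splitting, whose parts we call *blocks*. Since $B(V)=\ker A$, they correspond to the indecomposable diagonal blocks of $A$, with one-element blocks corresponding to zero columns.

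### Previous work

Call $Y$ *irreducible* if its homogeneous symplectic form is unique up to a scalar. In response to questions of Namikawa [Nam1], Nagaoka states the following for unimodular data. All references to [Nag] are to the arXiv version.

* **(N1)** [Nag, Theorem 5.1]. Let $\underline Y=Y(N;b^{(1)},\dots,b^{(s)})$ be the *simplification*, with group $\underline K\subset(\mathbb C^*)^s$, and let $\Gamma=\prod_k\mu_{\ell_k}\subset(\mathbb C^*)^s$. Then $Y$ is the quotient of $\underline Y$ by $\Gamma/(\Gamma\cap\underline K)$, as a conical symplectic variety. This group acts freely over $Y_{\rm reg}$ and is isomorphic to $\pi_1(Y_{\rm reg})$.
* **(N2)** [Nag, Theorem 7.5]. The blocks decompose $Y$ into irreducible factors. In particular $Y$ is irreducible if and only if there is one block, and then every 2-form of weight 2 on $Y_{\rm reg}$ is a multiple of $\omega$.

The argument for (N1) uses symplectic resolutions, their semismallness and simple connectedness, the Proudfoot–Webster stratification, and reduction in stages. The argument for (N2) uses (N1), Vetter's reflexivity criterion for differentials on complete intersections, and Brion's theorem on descent of forms. I know of no other written proof of (N2).

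There are several later results nearby.

* Finiteness of $\pi_1(Y_{\rm reg})$ follows from Braun's theorem on klt singularities [Br].
* Namikawa [Nam2] found isolated non-unimodular hypertoric singularities with trivial local fundamental group.
* The preprint [GS] identifies the local fundamental group of an abelian Coulomb branch, at least for isolated singularities, with the kernel of the defining representation. I have seen only part of it, and I claim no priority for the formula for $\pi_1$ below where the two overlap.
* Odaka [O] proves that symplectic singularities are hyperkähler cones, together with a Bochner principle for homogeneous forms. This general approach to splitting questions rests on singular Ricci-flat metrics.

### Results

**Theorem A (universal cover).** *We have $\pi_1(Y_{\rm reg})\cong G:=N/N'$. The group $G$ acts on*

$$\widetilde Y=Y(N';c_1,\dots,c_s),$$

*and $Y\cong\widetilde Y/G$. The quotient map $\varphi:\widetilde Y\to Y$ is $\mathbb C^*$-equivariant and preserves the symplectic forms. The action on $\varphi^{-1}(Y_{\rm reg})$ is free, and $\varphi^{-1}(Y_{\rm reg})\to Y_{\rm reg}$ is the universal cover.*

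**Theorem B (Bogomolov decomposition).** *Suppose that the $b_i$ generate $N$. Let $p$ be the number of one-element blocks, and let $(Y_j,\omega_j)$, $1\le j\le h$, be the hypertoric varieties of the other blocks. Then*

$$(Y,\omega)\cong(\mathbb C^2,dz\wedge dw)^p\times\prod_{j=1}^h(Y_j,\omega_j),$$

*and the space of 2-forms of weight 2 on $Y_{\rm reg}$ is*

$$\Lambda^2(\mathbb C^{2p})^*\oplus\mathbb C\omega_1\oplus\dots\oplus\mathbb C\omega_h .$$

*Every factor is irreducible, and $Y$ is irreducible if and only if there is one block.*

Theorem B contains (N2). It applies to $\widetilde Y$, because the $c_k$ generate $N'$. Thus the universal cover is a product of irreducible factors, as Namikawa asked. The extra generality matters here: $(N';c_k)$ need not be unimodular when $(N;b_i)$ is.

**Proposition C.** *For unimodular data, (N1) holds if and only if the multiplicities $\ell_k$ are constant on each block.*

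What is new is the short proof, the correction of (N1), and the removal of unimodularity from (N2). The two charts themselves are known. They are the abelian case of Teleman's gluing construction of Coulomb branches [T], with the sign choice (1) replacing his mass parameter. The monomial basis used below is also standard; see [BFN, §4]. We prove what we need about both.

Besides van Kampen's theorem and elementary algebraic geometry, the proofs use two standard facts.

* Removing a closed subvariety of codimension at least 2 from a smooth connected complex variety does not change $\pi_1$.
* *Purity* [SGA1, X.3.1]: a finite surjection from a normal variety to a smooth variety is étale if it is étale outside a closed subset of codimension at least 2.

The varieties in Theorem B have symplectic singularities in Beauville's sense [Be, Proposition 2.5], but we do not use this.

## 2. The two charts

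Let $H_k=\{c_k=0\}\subset V$ and $U=V\setminus\bigcup_kH_k$. The hyperplanes $H_k$ are distinct. Define $K$-invariant functions and open subsets of $Y$ by

$$f_+=\prod_i z_i^{b_i(m_0)},\quad f_-=\prod_i w_i^{b_i(m_0)},\qquad Y^\pm=\{f_\pm\ne0\},\qquad W=Y^+\cup Y^- .$$

By (1), the preimage of $Y^+$ in $Z$ is the set where all $z_i\neq0$. Solving for the $w_i$ identifies this set with $V\times(\mathbb C^*)^n$. The same holds for $Y^-$ with $z$ and $w$ exchanged. Dividing by $K$ gives isomorphisms

$$(u,t_\pm):Y^\pm\xrightarrow{\ \sim\ }V\times T,\qquad t_+=\prod_i z_i^{b_i},\quad t_-=\prod_i w_i^{-b_i}.$$

In particular $W\subset Y_{\rm reg}$. In either chart the overlap is $U\times T$, and there

$$t_+=g(u)\,t_-,\qquad g(u)=\prod_i b_i(u)^{b_i}=\tau\prod_kc_k(u)^{c_k}\tag{2}$$

for a constant $\tau\in T$.

Translations identify each tangent space of $V\times T$ with $V\oplus\mathfrak t$. We write $(v,\xi)_\pm$ for the resulting vector fields on $Y^\pm$. On $Z$ we have $dz_i\wedge dw_i=d\log z_i\wedge db_i=d\log(w_i^{-1})\wedge db_i$. So in both charts

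$$\omega\big((v,\xi)_\pm,(v',\xi')_\pm\big)=\xi(v')-\xi'(v).\tag{3}$$

The weights of the characters are

$$\operatorname{wt}(t_\pm^m)=\pm\sum_ib_i(m)=\pm\sum_kc_k(m).\tag{4}$$

**Lemma.** *$Y$ is a normal variety, $\mathbb C[Y]=\mathcal O(W)$, and $Y\setminus W$ has codimension at least 2.*

*Proof.* The ring $\mathbb C[Z]$ is free over $\mathbb C[V]$ on the monomials in $z,w$ divisible by no $z_iw_i$. It therefore embeds in its localization $\mathbb C[U][z_1^{\pm1},\dots,z_n^{\pm1}]$ and is a domain.

Put $P_m=\prod_{b_i(m)>0}b_i(u)^{b_i(m)}\in\mathbb C[V]$. The $K$-invariant basis monomials are

$$x_m=\prod_{b_i(m)>0}z_i^{b_i(m)}\prod_{b_i(m)<0}w_i^{-b_i(m)}=P_{-m}\,t_+^m=P_m\,t_-^m\qquad(m\in M).$$

The polynomials $P_m$ and $P_{-m}$ are coprime, because parallel $b_i$ point in the same direction. Hence the $T$-eigenspace of $\mathcal O(W)$ with character $m$ is

$$\mathbb C[V]\,t_+^m\cap\mathbb C[V]\,t_-^m=\mathbb C[V]\,x_m .$$

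So $\mathbb C[Y]=\mathcal O(W)$. This ring is normal since $W$ is smooth.

If $af_-=a'f_+$ in $\mathbb C[Y]$, then $a/f_+=a'/f_-$ is regular on $W$, so $f_+$ divides $a$. Thus $f_-$ is not a zero divisor modulo $f_+$, and $\{f_+=f_-=0\}$ has codimension at least 2. ∎

## 3. Proof of Theorem A

**The group.** By the Lemma, $\pi_1(Y_{\rm reg})=\pi_1(W)$. Each chart has fundamental group $\pi_1(T)=N$. The overlap is connected and, in the coordinates $(u,t_-)$, has fundamental group $\pi_1(U)\times N$. By (2), its inclusions into $Y^-$ and $Y^+$ induce

$$(\gamma,\nu)\mapsto\nu\qquad\text{and}\qquad(\gamma,\nu)\mapsto\nu+g_*\gamma .$$

Van Kampen's theorem gives $\pi_1(W)=N/g_*\pi_1(U)$.

Again by (2), $g_*\gamma=\sum_kn_kc_k$, where $n_k$ is the winding number of $c_k\circ\gamma$ about 0. A small loop around a general point of $H_k$ gives exactly $c_k$. So $g_*\pi_1(U)=N'$.

**The cover.** Apply Section 2 to $\widetilde Y$ with the same $m_0$, marking its objects with tildes. The inclusion $N'\subset N$ induces an isogeny $\rho:\widetilde T\to T$ with kernel $G=N/N'$. Thus $G$ acts on $\widetilde Y$ as a subgroup of $\widetilde T$.

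The gluing function of $\widetilde W$ is $\tilde g=\prod_kc_k(u)^{c_k}$, so $g=\tau\rho(\tilde g)$. Hence the maps

$$(u,\tilde t_-)\mapsto(u,\rho(\tilde t_-)),\qquad(u,\tilde t_+)\mapsto(u,\tau\rho(\tilde t_+))$$

glue to an étale Galois cover $\widetilde W\to W$ with group $G$. By (3) and (4) it preserves symplectic forms and weights. The Lemma gives

$$\mathbb C[Y]=\mathcal O(W)=\mathcal O(\widetilde W)^G=\mathbb C[\widetilde Y]^G ,$$

so this cover extends to a quotient map $\varphi:\widetilde Y\to Y$.

By purity, $\varphi$ is étale over $Y_{\rm reg}$. Its fibres there are $G$-orbits with $|G|$ points, so the action is free. Finally, $\varphi^{-1}(Y_{\rm reg})\to Y_{\rm reg}$ is a connected cover of degree $|\pi_1(Y_{\rm reg})|$, so it is universal. ∎

## 4. Proof of Theorem B

Since the $b_i$ generate $N$, the lattice is the direct sum of the sublattices generated by the blocks. So $K$, $Z$ and $(Y,\omega)$ are the corresponding products, and a one-element block contributes $\mathbb C^2$. The summands listed in the theorem are independent and have weight 2. We must show that there are no other forms of weight 2.

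Let $\sigma$ be such a form. The action of $T$ commutes with the conical action, so we may assume that $\sigma$ is a nonzero $T$-eigenvector, with character $m\in M$. Replace $m_0$ by $m_0+\kappa m$ with $\kappa\gg0$ and choose the signs (1) again. Then $b_i(m)\ge0$ for all $i$.

On $Y^+$, the form $\sigma$ is $t_+^m$ times a polynomial expression in $u$, $du$ and $d\log t_+$. These have weights 2, 2 and 0. The weight $\sum_ib_i(m)$ of $t_+^m$ is positive unless $m=0$. Therefore

$$\sigma\big((v,\xi)_+,(v',\xi')_+\big)=t_+^m\,\beta_u(\xi,\xi')+(E\xi)(v')-(E\xi')(v),$$

where $\beta_u$ is an alternating form on $\mathfrak t$, the endomorphism $E$ of $\mathfrak t$ is constant, and one of the following holds:

* **(i)** $m=0$, and $\beta_u$ is linear in $u$;
* **(ii)** $\sum_ib_i(m)=2$, $\beta_u=\beta$ is constant, and $E=0$.

We now use regularity on the other chart. Differentiating (2) gives

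$$(v,\xi)_-=\Big(v,\ \xi+\sum_k\frac{c_k(v)}{c_k(u)}\,c_k\Big)_+ .$$

So the function

$$\sigma\big((v,0)_-,(0,\xi)_-\big)=t_+^m\sum_k\frac{c_k(v)}{c_k(u)}\,\beta_u(c_k,\xi)-(E\xi)(v)$$

is regular on $Y^-$. If $c_k(m)=0$, then by (2) the factor $t_+^m$ has neither a zero nor a pole along the divisor $H_k\times T\subset Y^-$. Only the $k$-th summand can have a pole there. We conclude that

$$\beta_u(c_k,\cdot)=0\qquad\text{whenever }c_k(m)=0\text{ and }u\in H_k.\tag{5}$$

**Case (i).** For $j\ne k$, the linear function $u\mapsto\beta_u(c_j,c_k)$ vanishes on both $H_j$ and $H_k$ by (5), so it is zero. The $c_k$ span $\mathfrak t$, so $\beta=0$. It follows that

$$\sigma\big((v,0)_-,(v',0)_-\big)=\sum_k\frac{(c_k\wedge Ec_k)(v,v')}{c_k(u)} .$$

This is regular on $Y^-$ and the numerators are constants, so $c_k\wedge Ec_k=0$ for every $k$. Thus every $b_i$ is an eigenvector of $E$. Grouping the $b_i$ by eigenvalue gives a splitting, so $E$ is a scalar on the span of each block. By (3), $\sigma$ is a linear combination of the symplectic forms of the factors.

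**Case (ii).** At most two indices $i$ have $b_i(m)\ne0$. By (5), all the other $b_i$ lie in the radical of $\beta$. This radical has codimension at least 2, since $\beta$ is alternating and nonzero. As the $b_i$ span $\mathfrak t$, there are exactly two such indices, say 1 and 2, and

$$\mathfrak t=\mathbb Cb_1\oplus\mathbb Cb_2\oplus\operatorname{span}(b_3,\dots,b_n),$$

where the last summand is the radical. So $\{1\}$ and $\{2\}$ are blocks, $t_+^m=z_1z_2$, and $\sigma$ is a multiple of

$$z_1z_2\;d\log z_1\wedge d\log z_2=dz_1\wedge dz_2 .$$

This lies in $\Lambda^2(\mathbb C^{2p})^*$, a space preserved by our sign changes. The description of the forms of weight 2 is proved.

**Irreducibility.** Let $\sigma$ be a homogeneous symplectic form of any weight. By the Lemma, $\sigma^r/\omega^r$ is a unit of the positively graded domain $\mathbb C[Y]$. It is therefore constant, so $\sigma$ has weight 2. If there is one block, the description above gives $\sigma\in\mathbb C\omega$. This applies to each factor. If there are several blocks, rescaling the form of one factor shows that $Y$ is not irreducible. ∎

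**Remark.** The same description of 2-forms holds for every GIT quotient $Y_A(\alpha)$ of $Z$, which recovers [Nag, Corollary 7.7 and Proposition 8.1]. Indeed, $Y_A(\alpha)$ is a product in the same way. It contains $W$ as a dense open set, since $Z$ is integral and is a principal $K$-bundle over $W$. Forms on $W$ extend to $Y_{\rm reg}$ by the Lemma, so Theorem B applies.

## 5. The exact scope of (N1)

This section is not needed for Theorems A and B. Assume unimodularity, so that $c_k=\ell_kb^{(k)}$.

### A counterexample

Take $N=\mathbb Z^2$ and

$$b_1=b_2=(1,0),\qquad b_3=(0,1),\qquad b_4=(1,1).$$

Then $z_1z_2z_4$ is a nonzero function of weight 3 on $Y$. On the other hand, $\underline K=\{(\lambda,\lambda,\lambda^{-1})\}$ contains $-1$, so all homogeneous functions on $\underline Y$ have even weight. Hence there is no $\mathbb C^*$-equivariant surjection $\underline Y\to Y$. This refutes (N1) without using Theorem A.

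Here $N'=N$, so $Y_{\rm reg}$ is simply connected, whereas (N1) predicts $\pi_1=\mathbb Z/2$. The example also refutes the assertion in [Nag, Corollary 6.2] that simple connectedness forces all $\ell_k=1$.

The faulty step is in the proof of [Nag, Proposition 5.4]. It assumes that $(\lambda_k)\mapsto(\lambda_k^{\ell_k})$ maps $\underline K$ to itself, which fails in this example.

### The correction in the original notation

Let $\widetilde K\subset(\mathbb C^*)^s$ be the group defining $\widetilde Y$. The exponential identifies $(\mathbb C^*)^s/\widetilde K=\widetilde T$ with $\mathfrak t/N'$. The standard generator of $\mu_{\ell_k}$ maps to the class of $c_k/\ell_k=b^{(k)}$, and these classes generate $N/N'$. Hence

$$G=\Gamma/(\Gamma\cap\widetilde K).\tag{6}$$

By Theorem A, *(N1) becomes true word for word when $\underline Y$ and $\underline K$ are replaced by $\widetilde Y$ and $\widetilde K$.* In other words, one must add up parallel vectors rather than discard the repetitions.

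Theorem A also gives a presentation

$$\mathbb Z^s\to N\to\pi_1(Y_{\rm reg})\to0,\qquad e_k\mapsto\ell_kb^{(k)}.$$

A presentation of this shape, with the first map undetermined, appears in [Nag, Remark 6.6], following an idea of Proudfoot.

### Proof of Proposition C

Suppose that $\ell_k$ is constant on each block. Multiplying the span of each block by this constant gives an isomorphism $N\to N'$ taking $b^{(k)}$ to $c_k$. So $\widetilde K=\underline K$ and $\widetilde Y=\underline Y$, and (N1) follows from Theorem A and (6).

For the converse, let $I\subset\{1,\dots,s\}$ range over the sets for which $(b^{(k)})_{k\in I}$ is a basis, and put $\ell_I=\prod_{k\in I}\ell_k$. The group $\Gamma/(\Gamma\cap\underline K)$ is the image of $\Gamma$ in $T\cong\mathfrak t/N$. This image is $N''/N$, where $N''=\sum_k\mathbb Z\,b^{(k)}/\ell_k$.

Identify $\Lambda^rN$ with $\mathbb Z$. By unimodularity, $\Lambda^rN'$ is generated by the numbers $\ell_I$, and $\Lambda^rN''$ by the numbers $1/\ell_I$. Therefore

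$$|\pi_1(Y_{\rm reg})|=\gcd_I\ell_I,\qquad|\Gamma/(\Gamma\cap\underline K)|=\operatorname*{lcm}_I\ell_I .$$

If (N1) holds, these orders agree, so all the $\ell_I$ are equal.

Fix a basis $I$. If $b^{(j)}$, with $j\in I$, occurs in the expansion of $b^{(k)}$, then exchanging $j$ for $k$ gives another basis, so $\ell_j=\ell_k$. Thus each vector lies in the span of the basis vectors of the same multiplicity. Grouping the vectors by multiplicity is therefore a splitting, and $\ell_k$ is constant on each block. ∎
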